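\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qns}[thm]{Question}
\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\title{Minimum vertex degree thresholds for factors of hypergraph suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-uniform suspension of a hypergraph is obtained by adding one common set of new vertices to all its edges.
For instance, $K_4^3-e$ is a suspension of the triangle.
We prove that for every fixed uniform hypergraph with an edge and all sufficiently large $k$, its $k$-uniform suspension $F$ has minimum vertex degree threshold
\[
\Big(1-\big(1-\pi(F)\big)\big(1-1/|V(F)|\big)^{k-1}+o(1)\Big)\binom{n-1}{k-1}
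\]
for $F$-factors, where $\pi(F)$ is the Tur\'an density of $F$.
The same holds for every $k$-graph with $k+1$ vertices and between $1$ and $k-k^{9/10}$ edges.
For these tiles, the factor problem is therefore equivalent to the Tur\'an problem.
In particular, the Corr\'adi--Hajnal theorem extends asymptotically to every large uniformity.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $H$ be $k$-uniform hypergraphs ($k$-graphs).
An \emph{$F$-factor} in $H$ is a family of copies of $F$ whose vertex sets partition $V(H)$.
Throughout, $F$ has $f$ vertices and at least one edge.
We write $\delta_l(H)$ for the least number of edges containing a set of $l$ vertices.
For $f\mid n$, let $t_l^k(n,F)$ be the least $d$ such that $\delta_l(H)\ge d$ guarantees an $F$-factor in every $k$-graph $H$ on $n$ vertices.
The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free $k$-graph on $n$ vertices.
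The ratio $\ex(n,F)/\binom nk$ decreases to the \emph{Tur\'an density} $\pi(F)$.

For graphs, these thresholds are well understood.
Corr\'adi and Hajnal~\cite{CH} showed that $t_1^2(n,K_3)=2n/3$, and K\"uhn and Osthus~\cite{KO} found $t_1^2(n,F)$ for all $F$ up to an additive constant.
For $k\ge3$, most results concern the codegree, that is, $l=k-1$.
Lo and Markstr\"om~\cite{LM} proved that $t_2^3(n,K_4^3-e)=(1/2+o(1))n$, and Han, Lo, Treglown and Zhao~\cite{HLTZ} obtained the exact value for large $n$.
See~\cite{KM,LM2} for the tetrahedron, \cite{BKMM} for the generalised triangle and \cite{DHLP} for bounds on large cliques.

The vertex degree, $l=1$, is the weakest degree condition, and much less is known about it.
Even for perfect matchings the threshold was found only in 2026.
It follows from the reduction of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} and the proofs of Feige's conjecture in~\cite{Fu,NW}.
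Han, Zang and Zhao~\cite{HZZ} treated complete $3$-partite $3$-graphs.
Lang~\cite{Lang} split the general problem into space, divisibility and covering problems, but did not solve the space problem for general tiles.
When $F$ is not $k$-partite we have $\pi(F)>0$, and the space problem contains a Tur\'an problem, as the following standard construction shows.

\begin{prp}\label{prp:lower}
For every $k$-graph $F$,
\[
t_1^k(n,F)\ge\Big(1-(1-\pi(F))(1-1/f)^{k-1}-o(1)\Big)\binom{n-1}{k-1}.
\]
\end{prp}

Tur\'an densities are rarely known, so one can only hope to express the threshold in terms of $\pi(F)$.
Hou, Li, Liu, Yuan and Zhang~\cite{HLLYZ} obtained results of this kind for the number of edges forcing a tiling that covers a small proportion of the vertices.
We obtain such results for factors.

Given an $r$-graph $F_0$ and $k\ge r$, the \emph{$k$-uniform suspension} of $F_0$ is formed by adding the same $k-r$ new vertices to every edge.

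\begin{thm}\label{thm:susp}
For every $r$-graph $F_0$ with an edge, there is $k_0$ such that the following holds.
If $k\ge k_0$ and $F$ is the $k$-uniform suspension of $F_0$, then, as $n\to\infty$ with $f\mid n$,
\begin{equation}\label{eq:main}
t_1^k(n,F)=\Big(1-(1-\pi(F))(1-1/f)^{k-1}+o(1)\Big)\binom{n-1}{k-1}.
\end{equation}
\end{thm}

Let $H_r^k$ be the $k$-graph with $k+1$ vertices and $r$ edges.
The suspensions of the triangle are the $k$-graphs $H_3^k$, and $H_3^3=K_4^3-e$.
For $H_3^2=K_3$, the coefficient in \eqref{eq:main} is the Corr\'adi--Hajnal constant $2/3$.
Our second result allows $r$ to grow with $k$.

\begin{thm}\label{thm:k+1}
There is $k_0$ such that \eqref{eq:main} holds for $F=H_r^k$ whenever $k\ge k_0$ and $1\le r\le k-k^{9/10}$.
\end{thm}

Both theorems follow from one statement, which applies whenever $\pi(F)$ is nearly reached on few vertices.
Put $m=\lfloor k^{1/8}\rfloor$.
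We call a $k$-graph $F$ \emph{$\varepsilon$-local} if $1-\pi(F)\ge k^{-1/10}$ and
\[
\ex(k+m,F)\le\big(\pi(F)+\varepsilon(1-\pi(F))\big)\binom{k+m}{k}.
\]

\begin{thm}\label{thm:general}
For every integer $c\ge0$ there are $\varepsilon>0$ and $k_0$ such that \eqref{eq:main} holds for every $\varepsilon$-local $k$-graph $F$ with $k\ge k_0$ and $f\le k+c$.
\end{thm}

Once $k\ge k_0$ is fixed, the constant in \eqref{eq:main} is exact: there is no error term depending on $k$.
We also obtain the threshold for tilings of every linear size.

\begin{cor}\label{cor:partial}
Let $F$ be as in Theorem~\ref{thm:susp}, \ref{thm:k+1} or~\ref{thm:general}, and let $0<x<1/f$.
The least minimum vertex degree forcing $xn$ disjoint copies of $F$ in a $k$-graph of order $n$ is
$\big(1-(1-\pi(F))(1-x)^{k-1}+o(1)\big)\binom{n-1}{k-1}$.
\end{cor}

Here is an outline of the proof of Theorem~\ref{thm:general}.
By Lang's theorem, the main task is to find a perfect fractional tiling.
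If there is none, then, as in~\cite{AFHRRS}, duality gives vertex weights of mean zero such that every copy of $F$ has positive weight.
Feige's inequality alone leads to an error depending on $k$, since the links of $F$ may have larger Tur\'an density than $F$.
We remove this error in two steps.
First we show that, unless the lightest vertex already has small degree, the total weight of about $k$ random vertices is close to a multiple of a centred Poisson variable.
Then we treat weightings of this form by a product construction, which compares $H$ with $\pi(F)$ without loss.

Our proof needs $k$ to be large and does not settle the case of $K_4^3-e$ itself.
We expect the same answer there.

\begin{conj}\label{conj}
Equation \eqref{eq:main} holds for $F=H_3^k$ for every $k\ge3$.
\end{conj}

\section{Notation and preliminaries}

We write
\[
\pi=\pi(F),\qquad\theta=1-\pi,\qquad q=(1-1/f)^{k-1},\qquad z_\pm=\max\{\pm z,0\}.
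\]
A \emph{homomorphism} $\phi:F\to H$ is a map $V(F)\to V(H)$ that takes edges to edges.
Its \emph{vector} is $(|\phi^{-1}(v)|)_{v\in V(H)}$.
For $y:V(H)\to\mathbb R$, its \emph{weight} is $y(\phi)=\sum_{u\in V(F)}y(\phi(u))$.

Let $\nu$ be a probability distribution on $V(H)$ and let $X_1,X_2,\dots$ be independent with law $\nu$.
Define
\[
g_\nu(x)=\Pb\big(\{x,X_1,\dots,X_{k-1}\}\notin E(H)\big),\qquad
g_\nu=\Pb\big(\{X_1,\dots,X_k\}\notin E(H)\big).
\]
A tuple with a repeated entry is never an edge.
If there is no homomorphism $F\to H$, then all blow-ups of $H$ are $F$-free, so $g_\nu\ge\theta$ for every $\nu$.

We use the following consequence of \cite[Theorem~1.1]{Lang}.

\begin{thm}[Lang]\label{thm:lang}
Let $F$ be a $k$-graph and $\delta\in[0,1]$.
Suppose that for every $\gamma>0$, every $k$-graph $H$ of sufficiently large order $n$ with $f\mid n$ and $\delta_1(H)\ge(\delta+\gamma)\binom{n-1}{k-1}$ has the following properties.
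\begin{itemize}
\item[(i)] The all-ones vector is a nonnegative real combination of vectors of homomorphisms $F\to H$.
\item[(ii)] The all-ones vector is an integer combination of such vectors.
\item[(iii)] Every vertex of $H$ lies in a copy of $F$.
\end{itemize}
Then $t_1^k(n,F)\le(\delta+o(1))\binom{n-1}{k-1}$.
\end{thm}

The next lemma is the core of the proof of Feige's inequality given by Milojevi\'c and Sudakov~\cite{MS}.
They credit the approach to Y.~Han's simplification of Ling's proof~\cite{Ling} of Samuels' conjecture.
We include their argument, since we need this intermediate form.

\begin{lma}\label{lma:han}
Let $Y_1,\dots,Y_n\ge-a$ be independent random variables of mean zero, each taking at most two values, and let $S$ be their sum.
Let $\delta>0$ and $r=\E[\delta-S\mid S<\delta]$.
Then there are $\Delta_1,\dots,\Delta_n\in[0,a]$ with sum $r-\delta$ such that
$\Pb(S<\delta)\ge\prod_i(1-\Delta_i/r)$.
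\end{lma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
We may assume that no $Y_i$ is constant.
Write $Y_i=-a_i+h_iB_i$, where $B_i$ is a Bernoulli variable and $a_i,h_i>0$.
Put $P=\Pb(S<\delta)$.
Define $P_i$ and $r_i$ like $P$ and $r$, but with $S-Y_i$ and $\delta+a_i$ in place of $S$ and $\delta$.
Then
\[
0\le\operatorname{Var}(S\mid S<\delta)
=\sum_ih_i\operatorname{Cov}(S,B_i\mid S<\delta)
=\sum_ih_i\Pb(B_i=0\mid S<\delta)(r_i-r),
\]
so $r_i\ge r$ for some $i$.
Put $\Delta_i=a_i-(r_i-r)\le a$.
By independence,
\[
Pr=\E(\delta-S)_+\ge\E[\delta-S;\ S-Y_i<\delta+a_i]=P_i(r_i-a_i)=P_i(r-\Delta_i).
\]
Since $P\le P_i$, we have $\Delta_i\ge0$.
Now apply the induction hypothesis to $P_i$, using $r_i\ge r$ and $r_i-(\delta+a_i)=r-\delta-\Delta_i$.
\end{proof}

We call a random variable \emph{admissible} if it is integrable and infinitely divisible, and its L\'evy measure is carried by $(0,\infty)$.
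A Gaussian part is allowed.

\begin{cor}\label{cor:han}
Let $W$ be admissible with mean zero, let $\delta>0$ and let $r=\E[\delta-W\mid W<\delta]$.
Then $\log\Pb(W<\delta)\ge\delta/r-1$.
\end{cor}

\begin{proof}
For $a<\delta$, the product in Lemma~\ref{lma:han} is at least $\exp(-(r-\delta)/(r-a))$.
The variable $W$ is a limit in distribution, with convergence of absolute first moments, of sums as in that lemma with $a\to0$.
Indeed, discard the compensated small jumps and approximate the remaining L\'evy measure by one of finite support.
Then replace the Poisson variables by sums of Bernoulli variables, and the Gaussian part by a sum of small random signs.
This proves the inequality when $\Pb(W=\delta)=0$.
Both sides are left-continuous in $\delta$, so it holds for all $\delta>0$.
\end{proof}

We need two further classical facts.
The Marcinkiewicz--Zygmund and Cauchy--Schwarz inequalities give an absolute constant $c_0>0$ such that
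\begin{equation}\label{eq:MZ}
\E|U_1+\dots+U_N|\ge c_0\sqrt N\,\E|U_1|
\end{equation}
whenever the $U_i$ are independent and identically distributed with mean zero.
The second fact is the limit theorem for triangular arrays; see \cite[Chapter~15]{Kal}.

\begin{thm}\label{thm:array}
Let $Y_j\to0$ in probability and $N_j\to\infty$.
Suppose that the sum of $N_j$ independent copies of $Y_j$ converges in distribution to $Z$.
Then $Z$ is infinitely divisible.
Let $\sigma^2$ be its Gaussian variance and $\Pi$ its L\'evy measure, and let $h>0$ satisfy $\Pi\{-h,h\}=0$.
Then
\begin{gather*}
N_j\Pb(Y_j>h)\to\Pi(h,\infty),\qquad N_j\Pb(Y_j<-h)\to\Pi(-\infty,-h),\\
N_j\E[Y_j^2;\,|Y_j|\le h]\to\sigma^2+\int_{|x|\le h}x^2\,\Pi(dx),
\end{gather*}
and $N_j\E[Y_j;\,|Y_j|\le h]$ converges to the drift of $Z$ with respect to truncation at $h$.
\end{thm}

\section{A lower bound on $t_1^k(n,F)$}

\begin{proof}[Proof of Proposition~\ref{prp:lower}]
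There are $F$-free $k$-graphs of every order $s$ with minimum vertex degree at least $(\pi-o(1))\binom{s-1}{k-1}$.
To see this, fix $\gamma>0$ and take a much larger extremal $F$-free $k$-graph.
Repeatedly delete vertices of relative degree below $\pi-\gamma$.
A positive proportion of the vertices survives, and a random $s$-set of survivors induces relative minimum degree at least $\pi-2\gamma$ with positive probability when $s$ is large.

Partition $n$ vertices into sets $R$ and $T$ with $|T|=n/f-1$.
Place such an $F$-free $k$-graph on $R$, and add all $k$-sets that meet $T$.
Every copy of $F$ meets $T$, so there is no $F$-factor.
Each vertex lies in at most
$(\theta+o(1))\binom{|R|-1}{k-1}=(\theta q+o(1))\binom{n-1}{k-1}$ non-edges.
\end{proof}

Taking $|T|=\lceil xn\rceil-1$ instead gives the lower bound in Corollary~\ref{cor:partial}.

\section{An upper bound on $t_1^k(n,F)$}

The following lemma is the main part of the argument.
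Its proof occupies Section~\ref{sec:weights}.

\begin{lma}\label{lma:weights}
For every $c\ge0$ there are $\varepsilon>0$ and $k_0$ with the following property.
Let $F$ be an $\varepsilon$-local $k$-graph with $k\ge k_0$ and $f\le k+c$.
Let $H$ be a $k$-graph and let $\mu$ be the uniform distribution on $V(H)$.
Suppose that $y:V(H)\to\mathbb R$ has mean zero and that $y(\phi)>0$ for every homomorphism $\phi:F\to H$.
Then $g_\mu(v)\ge\theta q$ for some vertex $v$.
\end{lma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\varepsilon\le1/5$ and a large $k_0$ for which Lemma~\ref{lma:weights} holds.
Let $H$ have large order $n$, with $f\mid n$ and $\delta_1(H)\ge(1-\theta q+\gamma)\binom{n-1}{k-1}$.
By Proposition~\ref{prp:lower}, it suffices to check (i)--(iii) of Theorem~\ref{thm:lang}.

Suppose that (i) fails.
Farkas' lemma gives $y$ of negative mean with $y(\phi)\ge0$ for all $\phi$.
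After adding a positive constant, $y$ has mean zero and $y(\phi)>0$ for all $\phi$.
But $g_\mu(v)\le\theta q-\gamma+O_k(1/n)$ for every $v$, contradicting Lemma~\ref{lma:weights}.

Now let $u$ and $v$ be distinct vertices.
Since $q\to1/e$ as $k\to\infty$, the intersection of their links has density at least $1-3\theta/4$ on $V(H)\setminus\{u,v\}$.
By averaging, it has at least this density on some set $W$ of $k+m-1$ vertices.
Add $u$ to each edge of this common link on $W$.
The resulting $k$-graph on $W\cup\{u\}$ has density at least
\[
1-3\theta/4-m/k>\pi+\varepsilon\theta,
\]
so it contains a copy of $F$.
This copy uses $u$, and replacing $u$ by $v$ gives another copy of $F$ in $H$.
This proves (iii).

It also shows that the lattice generated by the vectors of homomorphisms contains every difference of two unit vectors.
The lattice contains a vector with coordinate sum $f$, so it contains all integer vectors whose sum is divisible by $f$.
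This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:susp}]
For $k>r$, let $F_k$ be the $k$-uniform suspension of $F_0$.
The number $c=|V(F_k)|-k$ does not depend on $k$.
Links of vertices in an $F_{k+1}$-free $(k+1)$-graph are $F_k$-free.
Hence $\pi(F_k)$ decreases to a limit $\pi_\infty\le\pi(F_0)<1$.

Given $\eta>0$, choose $j$ and $s$ with $\ex(s,F_j)\le(\pi_\infty+\eta)\binom sj$.
Let $G$ be an $F_k$-free $k$-graph on $k+m$ vertices, where $k$ is large.
The link of any $(k-j)$-set is an $F_j$-free $j$-graph on $m+j\ge s$ vertices.
Averaging over these links shows that $G$ has density at most $\pi_\infty+\eta\le\pi(F_k)+\eta$.
Thus, for each $\varepsilon>0$, $F_k$ is $\varepsilon$-local for all large $k$, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k+1}]
Since $\ex(k+1,F)=r-1$, we have
\[
\pi\le\ex(k+m,F)\Big/\binom{k+m}k\le\frac{r-1}{k+1}.
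\]
In particular $\theta\ge k^{-1/10}$.
By Theorem~\ref{thm:general}, it remains to show that $\pi\ge(r-1)/k-O(k^{-1/4})$.

We use a standard colouring construction.
Let $p=\lfloor k^{1/4}\rfloor$ and $h=k/p+\sqrt k$.
Choose $B\subseteq\mathbb Z_p$ of size $\lfloor(r-1)/(h+1)\rfloor$, and colour a large vertex set evenly by $\mathbb Z_p$.
The edges are the $k$-sets with colour sum in $B$ and at most $h$ vertices of each colour.

A $(k+1)$-set containing an edge has at most $h+1$ vertices of each colour.
Each of its edges omits a vertex of one of $|B|$ colours, so it spans at most $r-1$ edges.
By Chernoff's bound, the limiting density is at least
\[
|B|/p-p\exp(-\Omega(k^{1/4}))\ge(r-1)/k-O(k^{-1/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:partial}]
Suppose that $\delta_1(H)\ge(1-\theta(1-x)^{k-1}+\gamma)\binom{n-1}{k-1}$, where $n$ is large.
Let $n'\ge n$ be the largest multiple of $f$ with $(1-1/f)n'\le(1-x)n$.
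Add $n'-n$ new vertices and all $k$-sets that meet them.
Each vertex now lies in at most $(\theta q-\gamma')\binom{n'-1}{k-1}$ non-edges, for some constant $\gamma'>0$.
By \eqref{eq:main} there is an $F$-factor, and at least $n'/f-(n'-n)\ge xn$ of its copies lie in $H$.
\end{proof}

\section{Proof of Lemma~\ref{lma:weights}}\label{sec:weights}

Let $F$, $H$ and $y$ be as in the lemma.
We first prove two lower bounds on the proportion of non-edges.
Next we characterise equality in the limiting form of Feige's inequality.
Finally we combine these three results.

The first bound uses the locality of $F$, and so loses a small factor.

\begin{lma}\label{lma:local}
Let $N=k+m-1$, and let $X_1,\dots,X_N$ be independent vertices with law $\nu$.
Put
\[
a=-\E y(X_1),\qquad U_i=y(X_i)+a,\qquad S=\sum_{i=1}^NU_i,\qquad M=\E|S|.
\]
There is a random variable $Q\ge0$ with $\E Q=O(k^{-1/8})M$ such that, for every vertex $x$,
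\[
g_\nu(x)\ge\big(1-\varepsilon-O(k^{-1/40})\big)\,\theta\;\Pb\big(y(x)+S+Q\le(f-1)a\big).
\]
The implied constants are absolute.
\end{lma}

\begin{proof}
Let $L=\lfloor k^{3/4}\rfloor$, and let $J$ be the set of indices of the $L$ smallest $U_i$, breaking ties arbitrarily.
Let $U_*$ be the smallest of the remaining values and put $Q=m(U_*)_-$.
Since $(U_*)_-\le\sum_i|U_i|/L$, inequality \eqref{eq:MZ} gives
$\E Q\le m\sqrt N M/(c_0L)=O(k^{-1/8})M$.

Set $X_0=x$, and consider an outcome with $y(x)+S+Q\le(f-1)a$.
An $f$-subset $I$ of $\{0,\dots,N\}$ containing $J\cup\{0\}$ omits at most $m$ indices.
Therefore
\[
\sum_{i\in I}y(X_i)\le y(x)+S+Q-(f-1)a\le0.
\]
Define a $k$-graph $G$ on $\{0,\dots,N\}$ whose edges are the $k$-sets that contain $J\cup\{0\}$ and index an edge of $H$.
A copy of $F$ in $G$ would give a homomorphism $F\to H$ of nonpositive weight.
So $G$ is $F$-free and has density at most $\pi+\varepsilon\theta$.

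The proportion of $k$-sets not containing $J\cup\{0\}$ is at most
$(L+1)m/k=O(k^{-1/8})=O(k^{-1/40})\theta$.
Hence a proportion at least $(1-\varepsilon-O(k^{-1/40}))\theta$ of all $k$-sets contain $0$ and index a non-edge of $H$.
Taking expectations proves the lemma.
\end{proof}

The second bound has no such loss, and it holds for every $F$.
Given $R\subseteq V(H)$, call a $k$-tuple of vertices of $R$ \emph{safe} if its total weight is at most $-(f-k)\max_Ry$.
No homomorphism $F\to H[R]$ maps an edge to a safe tuple, as its weight would then be nonpositive.

\begin{lma}\label{lma:product}
If $X_1,\dots,X_k$ are independent with a law $\nu$ supported on $R$, then
\[
g_\nu\ge\theta\,\Pb\big((X_1,\dots,X_k)\text{ is safe}\big).
\]
\end{lma}

\begin{proof}
Let $\alpha$ and $\beta$ be the probabilities that the tuple is a safe edge and an unsafe edge, respectively.
Thus $\alpha+\beta+g_\nu=1$.
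The result is trivial if $\alpha=0$, so assume that $\alpha>0$.

Define a $k$-graph $H^*$ on $R^\ell$ as follows.
For a $k$-set $e\subseteq R^\ell$, let $e_j$ be the tuple of its $j$th coordinates.
Let $i(e)$ be the least $j$ for which $e_j$ is safe.
Make $e$ an edge if $i(e)$ exists and $e_j$ is an edge of $H$ for all $j\le i(e)$.

Suppose that there is a homomorphism $F\to H^*$.
Let $i$ be the least value of $i(e)$ over the images $e$ of the edges of $F$.
Projection to coordinate $i$ gives a homomorphism $F\to H[R]$ that maps some edge to a safe tuple, which is impossible.

Therefore $k$ independent vertices with law $\nu^\ell$ form an edge of $H^*$ with probability at most $\pi$.
This probability equals $\alpha(1+\beta+\dots+\beta^{\ell-1})$.
Letting $\ell\to\infty$ gives $\alpha\le\pi(1-\beta)=\pi(\alpha+g_\nu)$, that is, $\theta\alpha\le\pi g_\nu$.
The tuple is safe with probability at most $\alpha+g_\nu$, and $\theta(\alpha+g_\nu)\le g_\nu$.
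\end{proof}

For a fixed number of summands, the extremal laws in Feige's inequality are known; see~\cite{CSW}.
We need a statement in which the number of summands tends to infinity.

\begin{prp}\label{prp:poisson}
Let $Z$ be admissible and not almost surely zero.
If $\E Z\le0$ and $\Pb(Z<0)\le1/e$, then $Z$ has the law of $r(K-1)$, where $r>0$ and $K$ is Poisson with mean~$1$.
\end{prp}

\begin{proof}
If $\E Z<0$, then Corollary~\ref{cor:han} with $W=Z-\E Z$ and $\delta=-\E Z$ gives $\Pb(Z<0)>1/e$.
So $\E Z=0$.
Let $\Pi$ be the L\'evy measure of $Z$, and put
\[
P=\Pb(Z<0)>0,\qquad r=\E[-Z\mid Z<0],\qquad\psi(z)=-(z+r)\mathbf 1_{\{z<0\}}.
\]
Then $\E\psi(Z)=0$.
Also $\psi(Z)\in L^2$, since there are no negative jumps.
We will show that $\E[Z\psi(Z)]\ge0$.

Let $B$ be a Borel subset of a compact subinterval of $(0,\infty)$, with $\Pi(B)>0$.
Put $A=\int_Bx\,\Pi(dx)$.
For $0<s<1$, write $Z$ as an independent sum of an admissible variable $Z_s$ and a compound Poisson variable with L\'evy measure $s\Pi|_B$.
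Then $\E Z_s=-sA$ and $\Pb(Z_s\ne Z)=O(s)$.
Considering the event that exactly one jump is removed, we obtain
\[
\Pb(Z_s<0)=P+s\int_B\Pb(-x\le Z<0)\,\Pi(dx)+O(s^2).
\]
Moreover $\E[-Z_s\mid Z_s<0]\to r$ as $s\to0$.
Corollary~\ref{cor:han}, with $W=Z_s+sA$ and $\delta=sA$, now gives
\[
\log\Pb(Z_s<0)\ge-1+sA/r+o(s)\ge\log P+sA/r+o(s).
\]
Compare the terms of order $s$.
Since $B$ was arbitrary,
\[
\Pb(-x\le Z<0)\ge xP/r\qquad\text{for $\Pi$-almost every }x.
\]
For such $x$ we have
\begin{equation}\label{eq:psi}
\E\psi(Z+x)=\E(-Z-x)_+-r\,\Pb(Z<-x)\ge P(r-x)-r(P-xP/r)=0.
\end{equation}
Let $J_h$ be the compensated sum of the jumps of $Z$ larger than $h>0$.
The Mecke formula for Poisson processes and \eqref{eq:psi} give
\[
\E[J_h\psi(Z)]=\int_{x>h}x\,\E[\psi(Z+x)-\psi(Z)]\,\Pi(dx)\ge0.
\]

Let $G$ be the centred Gaussian part of $Z$, with variance $\sigma^2$.
If $\sigma>0$, then $Z$ has a continuous density $p$.
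Letting $\delta\to0$ in Corollary~\ref{cor:han} and using $\log P\le-1$, we get $p(0)\ge P/r$.
Gaussian integration by parts then gives
\[
\E[G\psi(Z)]=\sigma^2(rp(0)-P)\ge0.
\]
Since $Z-G-J_h\to0$ in $L^2$ as $h\to0$, it follows that $\E[Z\psi(Z)]\ge0$.

On the other hand,
\[
\E[Z\psi(Z)]=\E[(Z+r)\psi(Z)]=-\E[(Z+r)^2;\,Z<0].
\]
Hence $Z=-r$ almost surely on $\{Z<0\}$.
An infinitely divisible variable that is bounded below is its essential infimum plus the uncompensated sum of its jumps \cite[Section~24]{Sato}.
Thus $P=\Pb(Z=-r)=e^{-\Pi(0,\infty)}$, and so $1\le\Pi(0,\infty)<\infty$.
Since $Z$ has no mass in $(-r,0)$, the measure $\Pi$ is carried by $[r,\infty)$.
Finally, $\E Z=0$ means that $\int x\,\Pi(dx)=r$.
So $\Pi$ is the unit mass at $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:weights}]
Suppose that the lemma fails for some $c$.
Then there is a sequence of counterexamples with $k\to\infty$ and $\varepsilon\to0$.
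All asymptotic notation below refers to this sequence, and we pass to subsequences freely.
We have $q\to1/e$ and
\begin{equation}\label{eq:contr}
g_\mu(v)<\theta q\qquad\text{for every vertex }v.
\end{equation}

If $y$ is identically zero, then there is no homomorphism $F\to H$.
This gives $g_\mu\ge\theta$, contrary to \eqref{eq:contr}.
So we may scale $y$ to have minimum $-1$.
Let $Y$ be the weight of a uniformly random vertex.
Apply Lemma~\ref{lma:local} with $\nu=\mu$, so that $a=0$, and with $x$ a vertex of weight $-1$.
By \eqref{eq:contr},
\begin{equation}\label{eq:tight}
\Pb(S+Q\le1)\le1/e+o(1),\qquad\text{where }\E Q=o(M).
\end{equation}

\begin{clm}\label{clm:M}
$M\to\infty$.
\end{clm}

\begin{proof}[Proof of claim]
Suppose that $M\le M_0$ along a subsequence.
Then $\E Q\to0$, so \eqref{eq:tight} gives $\Pb(S<\delta)\le1/e+o(1)$ for some $\delta=1-o(1)$.

The law of $Y$ is a mixture of laws of mean zero, each supported on at most two of its values.
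Choose such a law independently for each summand of $S$, and condition on these choices.
Let $P$ be the conditional probability that $S<\delta$.
Apply Lemma~\ref{lma:han} with $a=1$, and put $b=r-\delta$ and $b'=\max\{b,1\}$.

If $b\le1$, then $P\ge1-b/r\ge\delta/(1+\delta)$.
If $b\ge1$, then $P\ge(1-1/r)^b$, because $1-\Delta/r\ge(1-1/r)^\Delta$ for $\Delta\in[0,1]$.
In both cases
\[
P\ge\Big(1-\frac1{b'+\delta}\Big)^{b'}=(1+1/b')^{-b'}-o(1),
\]
uniformly in $b'$.
The function $(1+1/b')^{-b'}$ decreases to $1/e$, so $P\ge1/3$.

Now $bP$ is the conditional expectation of $-S\mathbf 1_{\{S<\delta\}}$, so $\E b\le3M_0$.
Thus $b'\le C:=6M_0+1$ with probability at least $1/2$.
It follows that
\[
\Pb(S<\delta)\ge\tfrac12\big(1/e+(1+1/C)^{-C}\big)-o(1),
\]
a contradiction.
\end{proof}

Since $\E|S/M|=1$, we may assume that $S/M$ converges in distribution to some $Z$.
By \eqref{eq:MZ}, $Y/M\to0$ in probability, so Theorem~\ref{thm:array} applies.
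By Claim~\ref{clm:M} we have $Y/M\ge-o(1)$, so $Z$ has no negative jumps.

Fix $h$ as in Theorem~\ref{thm:array}.
The variable $S/M$ is at least the sum of its terms of size at most $h$, and that sum has bounded mean and variance.
Hence $(S/M)_-$ is uniformly integrable, and $\E Z_-=1/2$.
Fatou's lemma gives $\E Z_+\le1/2$.
So $Z$ is admissible, is not almost surely zero, and has $\E Z\le0$.

By \eqref{eq:tight}, $\Pb(Z<-\zeta)\le1/e$ for every $\zeta>0$.
Thus $\Pb(Z<0)\le1/e$, and Proposition~\ref{prp:poisson} shows that $Z$ has the law of $r(K-1)$.

Divide $y$ by $rM$, and let $Y$ now denote the rescaled weight.
Fix $\xi=1/(1000(c+1))$.
Then $\min y\to0$, and Theorem~\ref{thm:array} gives
\begin{equation}\label{eq:structure}
k\,\Pb(Y>\xi)\to1,\qquad k\,\E[Y;\,Y\le\xi]\to-1,\qquad k\,\E[Y^2;\,Y\le\xi]\to0.
\end{equation}
Put
\[
R=\{v:y(v)\le\xi\},\qquad T=V(H)\setminus R,\qquad s=\mu(R),\qquad\tau=\mu(T).
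\]
Let $\nu$ be the uniform distribution on $R$.
From now on, $a$, $U_i$, $S$, $M$ and $Q$ are the quantities of Lemma~\ref{lma:local} for this $\nu$.
Write $w=\E S^2$ and $\Lambda=(f-1)a$.
By \eqref{eq:structure},
\[
k\tau\to1,\qquad ka\to1,\qquad\Lambda\to1,\qquad M\le\sqrt w\to0,\qquad|U_i|\le\xi+o(1).
\]
H\"older's inequality gives
$w^3\le M^2\,\E S^4\le M^2\big(3w^2+(\xi+o(1))^2w\big)$.
Therefore
\begin{equation}\label{eq:w}
w\le2\xi M.
\end{equation}

If $(X_1,\dots,X_k)$ is not safe, then $U_1+\dots+U_k>ka-c\xi>1/2$.
By Chebyshev's inequality, Lemma~\ref{lma:product} and \eqref{eq:w},
\begin{equation}\label{eq:g0}
g_\nu\ge\theta(1-4w)\ge\theta(1-M/125).
\end{equation}
The next claim shows that the non-edges meeting $T$ make up for the term $M/125$.

\begin{clm}\label{clm:T}
For $\kappa\in\{1/2,\,1+\xi/2\}$ and every $x\in T$,
\[
g_\nu(x)/\theta\ge\kappa\big(1-y(x)/\Lambda\big)+M/20.
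\]
\end{clm}

\begin{proof}[Proof of claim]
Put $u=y(x)-\Lambda$ and $A=-S-Q$.
Lemma~\ref{lma:local} gives
\[
g_\nu(x)/\theta\ge(1-o(1))\Pb(A\ge u),
\]
uniformly in $x$.
Denote the right-hand side of the claim by $\rho=-\kappa u/\Lambda+M/20$.
We distinguish three cases.

(a) $u\ge M/8$.
Then $\rho\le0$, and there is nothing to prove.

(b) $-10M\le u<M/8$.
Here $M>0$ and $\rho\le11M$.
We have $\E A_+\ge M/2-\E Q$, so $\E(A-M/8)_+\ge M/3$.
Also $\E A_+^2\le w$.
By the Cauchy--Schwarz inequality and \eqref{eq:w},
\[
\Pb(A\ge u)\ge\Pb(A>M/8)\ge\frac{M^2}{9w}\ge\frac M{18\xi}\ge55M,
\]
which suffices.

(c) $u<-10M$.
Since $\E|A|\le1.1M$, Markov's inequality gives $\Pb(A\ge u)\ge1-1.1M/|u|$.
If $|u|\le1/2$, this is at least $0.89$, while $\rho\le0.51$.
If $|u|>1/2$, it is $1-o(1)$, while $y(x)>\xi$ gives
\[
\rho\le(1+\xi/2)(1-\xi)+o(1)\le1-\xi/2+o(1).\qedhere
\]
\end{proof}

Since $y$ has mean zero, $\int_Ty\,d\mu=sa$.
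Put $s_0=1-1/f$ and $z=1-s/s_0$.
Then
\[
\int_T\big(1-y/\Lambda\big)\,d\mu=\tau-\frac s{f-1}=z.
\]
Average $g_\mu(v)$ over $v\in R$, counting only those tuples with at most one entry in $T$.
By \eqref{eq:g0} and Claim~\ref{clm:T},
\begin{align*}
\frac1\theta\max_vg_\mu(v)
&\ge\frac1\theta\Big(s^{k-1}g_\nu+(k-1)s^{k-2}\int_Tg_\nu(x)\,d\mu(x)\Big)\\
&\ge s^{k-1}(1-M/125)+(k-1)s^{k-2}\big(\kappa z+\tau M/20\big)\\
&\ge s^{k-1}+\kappa(k-1)s^{k-2}z.
\end{align*}
The last step uses $(k-1)\tau/s\to1$.

Finally, $s-s_0=o(1/k)$, so the mean value theorem gives
\[
s_0^{k-1}-s^{k-1}=(1+o(1))(k-1)s^{k-2}z.
\]
Choose $\kappa=1+\xi/2$ if $z\ge0$, and $\kappa=1/2$ if $z<0$.
In either case we obtain $\max_vg_\mu(v)\ge\theta s_0^{k-1}=\theta q$.
This contradicts \eqref{eq:contr} and completes the proof.
\end{proof}

\section{Closing remarks}

The proof of Lemma~\ref{lma:weights} uses compactness, and we have no explicit value for $k_0$.
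Conjecture~\ref{conj} therefore remains open for finitely many $k$.

For $k=3$, Frankl and F\"uredi~\cite{FF} showed that $\pi(K_4^3-e)\ge2/7$.
Proposition~\ref{prp:lower} then gives
\[
t_1^3(n,K_4^3-e)\ge\big(67/112-o(1)\big)\binom{n-1}2.
\]
Conjecture~7.1 in the arXiv version of~\cite{HLTZ} proposes that a construction of relative minimum degree $9/16+o(1)$ is extremal.
Since $9/16=63/112$, this is not the case.
For $k=4$, we have $\pi(H_3^4)=1/4$ (see~\cite{GS}), and Conjecture~\ref{conj} predicts the constant $77/125$.
For general $k$ and $r$, the value of $\pi(H_r^k)$ is known up to a constant factor~\cite{PYZ}.

The locality of $F$ was used only in Lemma~\ref{lma:local} and in checking (ii) and (iii) of Theorem~\ref{thm:lang}.
Theorem~\ref{thm:general} does not cover complete $k$-graphs on more than $k$ vertices, whose Tur\'an densities are too close to~$1$.

\begin{qns}
For fixed $c$ and large $k$, exactly which $k$-graphs on at most $k+c$ vertices satisfy \eqref{eq:main}?
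\end{qns}

\end{document}
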